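\documentclass[aps,prx,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\St}{\Sigma_{\rm tick}}

\begin{document}

\title{A Quantum Pendulum Clock with Sharp Ticks at Vanishing Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an autonomous quantum pendulum clock whose individual ticks become arbitrarily regular while the entropy produced per tick becomes arbitrarily small. In the best previous clocks, this entropy grows logarithmically with the accuracy. Our clock has finitely many levels, respects time-reversal symmetry and local detailed balance, and runs on two heat baths at any two distinct finite temperatures. Its pendulum sweeps an escapement quasi-statically, so that the hand advances almost reversibly at a well-defined time. With $d$ pendulum levels and an entropy of at most $\delta$ per tick, the accuracy is at least of order $\delta^4d^2/\ln^9d$. The proof includes the full back-action on the pendulum. We also derive a general finite-time uncertainty relation involving entropy production and energy uncertainty. It shows that the precision of our clock over one period is optimal in $d$ up to logarithms.
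\end{abstract}

\maketitle

\section{Introduction}

Every clock has to be powered. In thermal equilibrium, its hand would step backward as often as forward, so timekeeping requires entropy production~\cite{erker,milburn,pearson}. It is natural to expect more: that each tick must become more expensive as the clock becomes more accurate.

For classical Markov jump processes, this expectation is expressed by the thermodynamic uncertainty relation (TUR)~\cite{tur1,tur2}. It bounds the long-time accuracy by half the entropy production per tick, $\St$. Oscillating clocks can do better~\cite{pietzonka}. Brunelli, Mehboudi, Brunner, and Potts~\cite{brunelli} introduced a quantum pendulum clock driven only by heat baths, and found numerically that it beats the TUR. With two emitters as its escapement, it reaches an accuracy of about $36$ at $\St\approx59$. They expect both quantities to grow linearly with the number of emitters, which leaves a constant advantage over the TUR.

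Better scalings are known for other designs. The accuracy can be quadratic in $\St$~\cite{dost}. It is exponential in $\St$ for the ring clock of Meier \emph{et al.}~\cite{ring}, which reaches an accuracy $\sim d^{4/3}$ with $d$ sites and $\St\sim\ln d$. Exponential laws also govern classical pendulum clocks with a noiseless pendulum~\cite{pietzonka,cital} and coherent fermion transport~\cite{brandner,fermion}. To our knowledge, this is the best scaling obtained for an autonomous clock with discrete ticks. It still makes a perfect tick infinitely expensive. The continuous phase of an oscillator can be stable at low cost~\cite{izumida,ham}, but this leaves open the cost of turning the phase into ticks.

Here, we show that accuracy implies no minimal entropy production per tick. We write $\mathcal N$ for the accuracy of individual waiting times, as in Ref.~\cite{brunelli}, and $\mathcal N_\infty$ for the long-time accuracy, as in Ref.~\cite{ring}. Both are defined in Eq.~\eqref{eq:acc}.

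\medskip\noindent\textbf{Theorem 1.} \emph{Let $0<\delta\le1$ and $0<w\le1/10$. For any two distinct finite bath temperatures, the clock of Sec.~\ref{sec:model}, with the parameters of Sec.~\ref{sec:regime}, obeys}
\begin{equation}\label{eq:main}
\St\le\delta,\qquad \mathcal N\ge w^{-2},\qquad \mathcal N_\infty\ge w^{-2}.
\end{equation}
\emph{With an absolute constant $C$, its number of pendulum levels is}
\begin{equation}\label{eq:dim}
d\le\frac{C}{\delta^2w}\,\ln^{9/2}\frac1{\delta w}.
\end{equation}

Consequently, no bound $\mathcal N\le g(\St)$ with a finite function $g$ holds for all autonomous quantum clocks. The theorem also gives $\mathcal N\ge\delta^4d^2/(C^2\ln^9d)$, so it asymptotically improves on the ring clock in size as well as in dissipation.

The closest precursor of the mechanism is the clock of Barato and Seifert~\cite{brownian}. It is arbitrarily precise at arbitrarily low cost, but it is driven by an external periodic protocol, that is, by another clock. We also borrow the gating of a counter by a pendulum from Refs.~\cite{pietzonka,brunelli}, and stepwise thermalization from Ref.~\cite{skrzypczyk}. That finite quantum systems can time unitary operations with very small errors was shown in Ref.~\cite{woods19}. Our contribution is an autonomous device in which the protocol is generated, protected from back-action, and paid for within the entropy budget $\delta$.

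We define the clock in Sec.~\ref{sec:model} and explain how it runs in Sec.~\ref{sec:operation}. Sections~\ref{sec:performance} and \ref{sec:thermo} bound its accuracy and its dissipation. Section~\ref{sec:limit} shows how large a pendulum has to be, and Sec.~\ref{sec:conclusions} discusses limitations. The appendices complete the proofs.

\section{The conical pendulum clock}\label{sec:model}

As in Ref.~\cite{brunelli}, the clock has three parts: i) a pendulum, ii) a source of energy, and iii) an escapement.

i) The pendulum is conical, meaning that its bob moves on a circle. We keep the circular states $\ket n$ of an isotropic oscillator, with angular momentum $|n|\le2n_0$ and Hamiltonian ($\hbar=k_{\rm B}=1$)
\begin{equation}
\hat H=\Omega\sum_{|n|\le2n_0}|n|\,\ket n\bra n,\qquad d=4n_0+1.
\end{equation}
The angle $\theta$ is defined by $\langle\theta|n\rangle=e^{in\theta}/\sqrt{2\pi}$. We measure time in units of $1/\Omega$, so that the period is $2\pi$.

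ii) The source of energy is a pair of baths with inverse temperatures $0<\beta_{\rm h}<\beta_{\rm c}$. The master equation is
\begin{equation}\label{eq:me}
\begin{gathered}
\dot{\hat\varrho}=\mathcal L\hat\varrho=-i[\hat H,\hat\varrho]+\sum_\alpha\big(\mathcal D[\hat L_\alpha]+\mathcal D[\hat L_{\bar\alpha}]\big)\hat\varrho,\\
\hat L_{\bar\alpha}=e^{-s_\alpha/2}\hat L_\alpha^\dagger,
\end{gathered}
\end{equation}
with $\mathcal D[\hat L]\hat\varrho=\hat L\hat\varrho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\varrho\}$. The second line is local detailed balance. A forward jump $\alpha$ moves the energy $s_\alpha/(\beta_{\rm c}-\beta_{\rm h})$ from the hot to the cold bath and raises their entropy by $s_\alpha$, which may be negative. The backward jump $\bar\alpha$ undoes it. Appendix~\ref{app:emitter} realizes these jumps with a multi-level emitter, each transition of which is coupled to a single bath. Theorem~1 remains valid with this emitter included.

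iii) The escapement has two degenerate states $\ket1$ and $\ket2$, with $\hat\sigma_{ij}=\ket i\bra j$. It exchanges heat with the baths when the pendulum crosses narrow angular slots of width $a$.

To define the slot profile, take the probability density of a sum of $\Lambda$ independent variables, each uniform on $[-a/2\Lambda,a/2\Lambda]$. Rescale it to a function $F$ with $\int F^2d\theta=1$. It vanishes for $|\theta|>a/2$. Let $f(\theta)=\sum_{|n|\le q}F_ne^{in\theta}$ be its truncated Fourier series. The operator $\hat f_\varphi$ is multiplication by $f(\theta-\varphi)$, projected onto the $d$ levels.

The escapement has two \emph{pallets} on opposite sides of the circle. Each consists of an even number $K$ of adjacent slots, with forward jumps
\begin{equation}\label{eq:pallets}
\hat L_{1,k}=\sqrt{\Lambda p_k}\,\hat f_{\theta_k}\hat\sigma_{21},\quad
\hat L_{2,k}=\sqrt{\Lambda p_k}\,\hat f_{\theta_k+\pi}\hat\sigma_{12}
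\end{equation}
for $k=1,\dots,K$. Both jumps carry the entropy $s_k$, where
\begin{equation}
\begin{gathered}
s_k=\Big(k-\frac{K+1}2\Big)\delta,\qquad p_k=\frac1{1+e^{-s_k}},\\
\theta_k=\frac\pi2+\Big(k-\frac{K+1}2\Big)a .
\end{gathered}
\end{equation}

Two further processes, each with $s=\Lambda$, keep the pendulum going. We call them \emph{rewinding} and \emph{release}:
\begin{equation}\label{eq:rewind}
\begin{gathered}
\hat L_{{\rm w},j}=\ket\chi\bra{\xi_j}\hat R^{1/2},\qquad \hat L_{\rm r}=\sqrt\Lambda\,\hat f_a\hat\sigma_{12},\\
\hat R=\hat f_{-a}^2\,(\gamma\hat\sigma_{11}+\Lambda\hat\sigma_{22})+r .
\end{gathered}
\end{equation}
The $\ket{\xi_j}$ form an orthonormal basis of pendulum and escapement with real wave functions. The normalized state $\ket\chi$ has the pendulum wave function $\propto f(\theta)\cos(n_0\theta)$ and the escapement in $\ket2$. The small rate $r$ ensures that the clock recovers from any state.

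All operators are time independent and map real wave functions of $\theta$ to real ones. The model thus contains neither an external time reference nor a coupling that breaks time-reversal symmetry. Moreover, the entire generator is proportional to $\Omega$, on which Eq.~\eqref{eq:main} does not depend. We may therefore take all rates and pendulum energies to be far below the temperatures and photon energies, as the Markovian description requires~\cite{potts}.

\section{Clock operation}\label{sec:operation}

The clock repeats the following four steps.
\begin{enumerate}
\item A rewinding places the pendulum near $\theta=0$, in a superposition of both senses of rotation.
\item If the pendulum moves backward, it crosses the slot at $-a$ with the escapement in $\ket2$ and is rewound at once. If it moves forward, the release at $+a$ switches the escapement to $\ket1$.
\item The pendulum circulates. The first pallet takes the escapement to $\ket2$ and the second returns it to $\ket1$. Each passage through a pallet yields one tick.
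\item Once per period, with the small probability $\eta=1-e^{-\gamma}$, the slot at $-a$ triggers a rewinding. This removes the accumulated back-action while hardly changing the angle.
\end{enumerate}
Rewinding is costly but rare. Step 3 is frequent but, as we now show, nearly reversible.

\subsection{Semi-classical analysis}\label{sec:semi}

For the moment, replace $f$ by $F$ and treat the angle as a number, $\theta=\theta_0\pm t$, with $\theta_0$ drawn from the density $F^2$. In slot $k$, the escapement jumps forward at the rate $\Lambda p_kF^2$ and backward at the rate $\Lambda(1-p_k)F^2$. Let $P_k$ be the probability that it has advanced after slot $k$, with $P_0=0$. Then
\begin{equation}\label{eq:relax}
P_k=p_k+e^{-\Lambda}(P_{k-1}-p_k).
\end{equation}
A passage therefore fails to advance the escapement with probability
\begin{equation}\label{eq:fail}
1-P_K\le e^{-s_K}+e^{-\Lambda}.
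\end{equation}

The mean entropy delivered to the baths during the passage is $\sum_ks_k(P_k-P_{k-1})$. By Eq.~\eqref{eq:relax}, it differs by at most $2Ks_Ke^{-\Lambda}$ from
\begin{equation}\label{eq:half}
\sum_{k=1}^Ks_k(p_k-p_{k-1})=\frac\delta2-\frac{(K+1)\delta}2(1-p_K).
\end{equation}
Here we set $p_0=0$, summed by parts, and used $\sum_kp_k=K/2$.

Equations~\eqref{eq:fail} and \eqref{eq:half} contain the central idea. The probability of missing a tick is set by the \emph{range} of the $s_k$, whereas the cost of a tick is set by their \emph{spacing}. In a counter with a single bias, one number controls both.

\subsection{Low-dissipation regime}\label{sec:regime}

Given $\delta$ and $w$, we choose the parameters as follows.
\begin{itemize}
\item $\Lambda=\lceil C_0\ln(1/\delta w)\rceil$, with a large absolute constant $C_0$, and $r=e^{-\Lambda/4}$.
\item $K=2\lceil\Lambda/\delta\rceil+2$, so that $\Lambda\le s_K\le\Lambda+2$.
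\item $a=w/2K$, so that each pallet has the width $w/2$.
\item $\eta=1-e^{-\gamma}=\delta/6\Lambda$. The pendulum then almost never circulates for more than $m_*=\lceil\Lambda/\eta\rceil$ periods without being rewound.
\item $q=\lceil2e\Lambda/a\rceil$, so that $f$ is close to $F$.
\item $n_0=n_1+2q+1$, with $n_1=\lceil3q\sqrt{\Lambda Gm_*}\rceil$ and $G=(2K+2)\Lambda$. This leaves room for the diffusion of angular momentum caused by the slots.
\end{itemize}
Since $q=O(\Lambda^2/\delta w)$, and both $G$ and $m_*$ are $O(\Lambda^2/\delta)$, these choices imply Eq.~\eqref{eq:dim}.

We write $\poly$ for any quantity bounded by $(\Lambda/\delta w)^{c_1}$. A quantity is \emph{negligible}, written $\negl$, if its modulus is at most $\poly\,e^{-c_2\Lambda}$. The constants $c_1,c_2>0$ are absolute and independent of $C_0$. Only finitely many negligible quantities appear below. Because $10\le1/\delta w\le e^{\Lambda/C_0}$, one choice of $C_0$ makes all of them smaller than $\delta w^2/100$, uniformly in $\delta$ and $w$. We fix $C_0$ in this way.

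\subsection{Counting the ticks}\label{sec:ticks}

We return to the quantum model and unravel Eq.~\eqref{eq:me} into jump trajectories~\cite{landi}, starting from $\ket\chi$. The position $N(t)$ of the hand is the number of forward minus backward pallet jumps. It is a net current, as in Ref.~\cite{ring}. The $j$-th tick occurs at the time $t_j$ at which the hand first reaches $j$~\cite{firstpassage}. No filter with a time scale of its own is involved.

Every forward rewinding prepares the same state. The trajectory therefore splits into independent, identically distributed pieces, each ending with a forward rewinding. We call them \emph{attempts}. An attempt is a \emph{false start} if it lasts at most $2a$ and contains no other jump. For any piece of trajectory, $T$ denotes its duration, $M$ its total number of jumps, and $Y=T+M$.

A \emph{reference attempt} is the error-free version of the semi-classical dynamics. With probability $1/2$ it is a false start. Otherwise it consists of a release, $2m$ passages, and a rewinding. The number $m\ge1$ is geometric with mean $1/\eta$. The passages are independent copies of the process of Sec.~\ref{sec:semi}, each conditioned on advancing the escapement. Appendix~\ref{app:compare} proves the following statement.

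\medskip\noindent\textbf{Lemma.} \emph{A true attempt and a reference attempt can be defined on one probability space such that their jump records differ only with negligible probability. For both, $\E Y^4\le\poly$.}\medskip

A \emph{cycle} is a sequence of attempts up to and including the first that is not a false start. Cycles are again independent and identically distributed. Measure time and hand position from the beginning of a cycle. We call the cycle \emph{regular} if, for some integer $m\ge1$:
\begin{enumerate}
\item[(a)] $|T-2\pi m|\le w$;
\item[(b)] the hand moves only in the intervals $|t-(l-\frac12)\pi|\le w$, with $l=1,\dots,2m$;
\item[(c)] in the $l$-th interval it goes from $l-1$ to $l$, possibly moving back and forth, without taking other values.
\end{enumerate}
Let $N$ be the net advance of the hand in a cycle, and $S$ the entropy delivered to the baths. In App.~\ref{app:stats}, we deduce from the Lemma that
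\begin{gather}
\epsilon^2\equiv\E[Y^2\,\mathbf 1_{\rm irregular}]=\negl,\label{eq:eps}\\
\E N=\frac2\eta+\negl,\qquad \E S=\frac\delta\eta+3\Lambda+\negl.\label{eq:means}
\end{gather}

\section{Clock performance}\label{sec:performance}

The two accuracies in Theorem~1 are
\begin{equation}\label{eq:acc}
\mathcal N=\frac{\langle\tau\rangle^2}{\langle\tau^2\rangle-\langle\tau\rangle^2},\qquad
\mathcal N_\infty=\lim_{t\to\infty}\frac{\E N(t)}{\mathrm{Var}\,N(t)},
\end{equation}
where the brackets denote the long-run average over the waiting times $\tau_j=t_{j+1}-t_j$.

A bound on $\mathcal N_\infty$ alone would say little. Relabeling each tick of a clock as $k$ simultaneous ticks divides both $\mathcal N_\infty$ and $\St$ by $k$. Any clock with exponential scaling can thus be given a large $\mathcal N_\infty$ and a small $\St$. However, most waiting times then vanish and $\mathcal N\le1/(k-1)$. The bound on $\mathcal N$ certifies that the individual ticks are well timed.

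\subsection{Waiting times}

The variable $Z=N-T/\pi$ obeys $|Z|\le w/\pi$ in a regular cycle and $|Z|\le Y$ in any cycle. With $\|Z\|_2=\sqrt{\E Z^2}$, we thus have
\begin{equation}\label{eq:Z}
\|Z\|_2\le w/\pi+\epsilon .
\end{equation}
The law of large numbers gives $\langle\tau\rangle=\E T/\E N$. Since $\E N\ge11$,
\begin{equation}\label{eq:tau}
|\langle\tau\rangle-\pi|=\pi|\E Z|/\E N\le0.01 .
\end{equation}

In a sequence of regular cycles, all waiting times lie within $3w$ of $\pi$. An irregular cycle can set the hand back, which delays the next tick until the hand has caught up. Appendix~\ref{app:stats} accounts for these delays and shows that
\begin{equation}\label{eq:var}
\langle(\tau-\pi)^2\rangle\le8w^2 .
\end{equation}
Together with Eq.~\eqref{eq:tau}, this proves $\mathcal N\ge w^{-2}$.

\subsection{Long-time stability}

Consider a process with independent, identically distributed cycles whose duration and total variation have finite second moments. Renewal theory~\cite{smith} gives $\E N(t)/t\to\E N/\E T$ and $\mathrm{Var}\,N(t)/t\to\|N-T/\langle\tau\rangle\|_2^2/\E T$.

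Now $N-T/\langle\tau\rangle=Z-T\,\E Z/\E T$, and $\|T\|_2\le\frac32\E T$ by App.~\ref{app:stats}. Equation~\eqref{eq:Z} then yields $\|N-T/\langle\tau\rangle\|_2\le\frac52\|Z\|_2\le w$. Hence
\begin{equation}
\mathcal N_\infty\ge\frac{\E N}{w^2}\ge\frac1{w^2}.
\end{equation}

\section{Thermodynamic analysis}\label{sec:thermo}

Because $r>0$, the clock has a unique steady state $\hat\varrho$. Let $j_\alpha=\Tr\{\hat L_\alpha\hat\varrho\hat L_\alpha^\dagger-\hat L_{\bar\alpha}\hat\varrho\hat L_{\bar\alpha}^\dagger\}$ be the net rate of process $\alpha$, and $J_{\rm c}$ the heat current into the cold bath. The total entropy production rate is
\begin{equation}
\dot\Sigma=\sum_\alpha s_\alpha j_\alpha=(\beta_{\rm c}-\beta_{\rm h})J_{\rm c}=\frac{\E S}{\E T}.
\end{equation}
With Eq.~\eqref{eq:means} and $\eta=\delta/6\Lambda$, we obtain
\begin{equation}
\St=\dot\Sigma\langle\tau\rangle=\frac{\E S}{\E N}=\frac\delta2+\frac\delta4+\negl<\delta .
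\end{equation}
The term $\delta/2$ moves the hand, and the term $\delta/4$ maintains the pendulum. This completes the proof of Theorem~1.

It is instructive to see where the earlier exponential laws come from. Let $\nu_\pm$ be the mean rates of forward and backward steps of the hand. The log-sum inequality applied to Eq.~\eqref{eq:sigma} gives the familiar bound $\dot\Sigma\ge(\nu_+-\nu_-)\ln(\nu_+/\nu_-)$, or
\begin{equation}\label{eq:back}
\nu_-/\nu_+\ge e^{-\St}.
\end{equation}
If each backward step spoils a tick, this suggests an accuracy of at most order $e^{\St}$. Our clock also obeys Eq.~\eqref{eq:back}, and its hand steps backward almost as often as forward. However, these steps are confined to the brief passages through the pallets and are undone before each passage ends.

\section{Large pendulums and the quantum limit}\label{sec:limit}

The clock saves entropy by using a large pendulum. To show that this is unavoidable, we consider an arbitrary finite-dimensional system of the form~\eqref{eq:me}. Let $N_\alpha$ count the jumps $\alpha$ minus the jumps $\bar\alpha$. For bounded real weights $h_\alpha$, define $\Phi=\sum_\alpha\int_0^th_\alpha(t')\,dN_\alpha(t')$.

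\medskip\noindent\textbf{Theorem 2.} \emph{In any steady state,}
\begin{equation}\label{eq:tur}
\frac{|\E\Phi|}{\sqrt{\mathrm{Var}\,\Phi}}\le\sqrt{\frac{\dot\Sigma\,t}2}+2t\,\Delta H,
\end{equation}
\emph{where $\Delta H$ is the standard deviation of $\hat H$ in that state.}\medskip

The proof is in App.~\ref{app:tur}. The first term is the classical finite-time TUR, and the second has the form of a time-energy uncertainty relation. In particular, the classical TUR holds whenever $\hat H=0$, for arbitrary jump operators. Related quantum bounds~\cite{hasegawa,vanvu22,vanvu25} contain the dynamical activity or corrections that require solving an auxiliary dynamics. Equation~\eqref{eq:tur} contains only $\dot\Sigma$ and $\Delta H$. For size-dependent bounds on the uncertainty product, see also Ref.~\cite{yao}.

We apply Theorem~2 to the advance of the hand between two consecutive half periods,
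\begin{equation}\label{eq:phi}
\Phi=\frac1\pi\int_\pi^{2\pi}N(t)\,dt-\frac1\pi\int_0^\pi N(t)\,dt ,
\end{equation}
which corresponds to the weight $h(t)=1-|t-\pi|/\pi$. For our clock, App.~\ref{app:stats} gives
\begin{equation}\label{eq:snr}
\frac{\E\Phi}{\sqrt{\mathrm{Var}\,\Phi}}\ge\frac1{4w}.
\end{equation}

Now take any clock whose Hamiltonian has at most $d$ distinct energies, with spacings of at most $\Omega=1$. Then $\Delta H\le(d-1)/2$. Suppose that $\dot\Sigma\le1/3$, as for our clock. At $t=2\pi$, the right-hand side of Eq.~\eqref{eq:tur} is below $2\pi d$. Matching Eq.~\eqref{eq:snr} thus requires
\begin{equation}
d\ge\frac1{8\pi w}.
\end{equation}
At fixed $\delta$, Eq.~\eqref{eq:dim} is therefore optimal for this figure of merit up to its logarithmic factor. The nearly quadratic growth of $\mathcal N$ with $d$ likewise matches the scaling known for quantum clocks without any restriction on dissipation~\cite{woods22,yang}.

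\section{Conclusions \& Outlook}\label{sec:conclusions}

An autonomous quantum clock running on heat can have arbitrarily sharp ticks at an arbitrarily small entropy production per tick. The second law requires $\St>0$, but the required amount does not grow with the accuracy. Over a finite time, any precision beyond the TUR has to be paid for with energy uncertainty instead.

Our result is a statement of principle within the Markovian framework also used in Refs.~\cite{brunelli,ring}. The couplings are engineered, and we make no claim about the optomechanical Hamiltonian of Ref.~\cite{brunelli}. The constants are not optimized and the resulting dimensions are very large. The jump rates far exceed the tick rate, and friction is tolerated only if it is weak enough for the chosen $\delta$ and $w$. As in those works, we do not include the cost of amplifying the ticks into a macroscopic record~\cite{wadhia}.

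Two questions remain open. The first is whether the factor $\delta^{-2}$ and the logarithms in Eq.~\eqref{eq:dim} can be reduced. The second is whether a few emitters with staggered resonances could serve as the slots of a pallet in an optomechanical cavity.

\appendix
\onecolumngrid

\section{Driving the clock with a multi-level emitter}\label{app:emitter}

Here $\delta$ and $w$ are fixed. We add an emitter with a ground state $\ket g$ and one excited state $\ket{e_s}$ for each of the at most $K+1$ values $s$ of the $s_\alpha$. Its energy is $\omega_s=|s|/(\beta_{\rm c}-\beta_{\rm h})$, which is positive because $K$ is even. Set $(x,x')=({\rm h},{\rm c})$ for $s>0$ and $(x,x')=({\rm c},{\rm h})$ for $s<0$. Let $\bar n_x=(e^{\beta_x\omega_s}-1)^{-1}$.

Bath $x'$ drives $g\to e_s$ at the rate $\kappa\bar n_{x'}$ and $e_s\to g$ at the rate $\kappa(\bar n_{x'}+1)$, independently of the clock. The stationary distribution of these transitions obeys $\pi_{e_s}=\pi_ge^{-\beta_{x'}\omega_s}$. Bath $x$ drives the jumps
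\begin{equation}\label{eq:emitter}
\sqrt{\frac1{\pi_g}}\;\ket{e_s}\bra g\otimes\hat L_\alpha,\qquad
\sqrt{\frac{\bar n_x+1}{\bar n_x\pi_g}}\;\ket g\bra{e_s}\otimes\hat L_\alpha^\dagger\qquad(s=s_\alpha),
\end{equation}
which replace $\hat L_\alpha$ and $\hat L_{\bar\alpha}$. Every transition now obeys detailed balance with a single bath. In the steady state, the net flux into $e_s$ through bath $x$ equals the net flux out of it through bath $x'$. The entropy production rate is therefore still $\sum_\alpha s_\alpha j_\alpha$, where $j_\alpha$ is the net rate of the jumps~\eqref{eq:emitter}.

We record only these jumps. A forward rewinding again prepares a fixed state, so attempts remain independent. On states diagonal in the emitter, the generator between recorded jumps is $\kappa\mathcal A+\mathcal K$. Here $\mathcal K$ is independent of $\kappa$, and $\mathcal A$ is an irreducible Markov generator on the emitter, with stationary projector $\Pi$. For $t>0$, the finite-dimensional strong-damping limit~\cite{burgarth} states that
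\begin{equation}\label{eq:zeno}
\lim_{\kappa\to\infty}e^{t(\kappa\mathcal A+\mathcal K)}=e^{t\Pi\mathcal K\Pi}\,\Pi .
\end{equation}
Averaging the jump maps of Eq.~\eqref{eq:emitter} over $\pi$ gives those of $\hat L_\alpha$ and $\hat L_\alpha^\dagger$, with the weights $1$ and $e^{(\beta_x-\beta_{x'})\omega_s}=e^{-s}$. This is Eq.~\eqref{eq:me}.

In the limit, an attempt survives a time $1/r$ with probability at most $e^{-1}$, whatever the initial state. Equation~\eqref{eq:zeno}, with all non-final jumps included in $\mathcal K$, shows that this probability is at most $1/2$ for large $\kappa$. The rates of recorded jumps do not depend on $\kappa$, so all moments of $Y$ are bounded uniformly for large $\kappa$. The probability density of an attempt's record converges almost everywhere by Eq.~\eqref{eq:zeno}, and hence in total variation by Scheff\'e's lemma. The moments of $Y$ then converge as well. The Lemma therefore holds for all sufficiently large finite $\kappa$, and so do its consequences, Theorem~1 and Eq.~\eqref{eq:snr}.

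The same continuity argument covers friction, modeled by additional unrecorded pairs of jumps that obey local detailed balance. As their rates tend to zero, so do their entropy production and their effect on an attempt.

\section{Comparing the quantum and semi-classical clocks}\label{app:compare}

We prove the Lemma by changing the model in steps and comparing the records of one attempt up to the time $t_*=2\pi m_*$. The index $j$ of a rewinding is not recorded.

Consider two models $A$ and $B$ with the same Hamiltonian and bounded jump operators. Let $\mathcal K$ be the no-jump generator and $\mathcal J_\alpha$ the jump maps, forward and backward. The evolution stops at the forward rewinding. Let $\hat\rho_t^B(x)$ be the unnormalized state of model $B$ for the record $x$ of an unfinished attempt. The joint evolution of record and state is positive and trace preserving, so it contracts the norm $\int dx\,\|\cdot\|_1$. Duhamel's formula then bounds the $L^1$ distance of the record distributions by
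\begin{equation}\label{eq:duhamel}
\|\hat\rho_0^A-\hat\rho_0^B\|_1+\int_0^{t_*}\!dt\int\! dx\,\Big[\|(\mathcal K^A-\mathcal K^B)\hat\rho^B_t(x)\|_1+\sum_\alpha\|(\mathcal J^A_\alpha-\mathcal J^B_\alpha)\hat\rho^B_t(x)\|_1\Big].
\end{equation}

We also need bounds on the slot profile. The density defining $F$ is at most $\Lambda/a$ and has $L^2$ norm at least $a^{-1/2}$. Its Fourier transform is $[\sin(na/2\Lambda)/(na/2\Lambda)]^\Lambda$. Hence
\begin{equation}\label{eq:fF}
\|F\|_\infty\le\frac\Lambda{\sqrt a},\qquad
\|f-F\|_\infty\le\frac{\sqrt a}\pi\int_q^\infty\Big(\frac{2\Lambda}{an}\Big)^\Lambda dn\le qe^{-\Lambda}.
\end{equation}
In particular, the total jump rate is at most some $\Gamma=\poly$ in all models below.

\emph{Step 1: Rare jumps.} We set $r=0$ in the forward rewinding until Step~5. We then remove the backward release and the backward rewinding. Their total rate is at most $e^{-\Lambda}(\Lambda\|f\|_\infty^2+\Tr\hat R)$. By Eq.~\eqref{eq:duhamel}, their removal changes the record distribution by at most $\poly\,e^{-\Lambda}$.

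\emph{Step 2: The finite number of levels.} Take two copies $\pm$ of $\ell^2(\mathbb Z)$, with Hamiltonians $\pm\hat n$. Embed the levels $n\ge0$ in the first copy and the levels $n<0$ in the second, which reproduces $\hat H$. Model $A$ is that of Step~1, with its jump operators extended by zero. In model $B$, each $\hat f_\varphi$ is replaced by multiplication by $f(\theta-\varphi)$ within each copy. The common initial state is
\begin{equation}
\frac{f(\theta)e^{in_0\theta}\oplus f(\theta)e^{-in_0\theta}}{\sqrt2\,\|f\|_2}\otimes\ket2 .
\end{equation}
Let $\hat P$ project onto $|n\mp n_0|\le n_1$ in copy $\pm$. Since $f^2$ changes $n$ by at most $2q$, the maps $\mathcal K$ and $\mathcal J_\alpha$ of the two models agree on every state $\hat P\hat\rho\hat P$. It remains to bound the weight of $\hat\rho_t=\int dx\,\hat\rho_t^B(x)$ outside $\hat P$.

The two diagonal blocks of $\hat\rho_t$ evolve separately. Consider one of them, normalized at $t=0$, and measure $n$ from $\pm n_0$. Define the positive operator $\hat\rho_t^y=e^{y\hat n}\hat\rho_te^{y\hat n}$ for $q|y|\le1$. We have $e^{y\hat n}f(\theta)e^{-y\hat n}=g(\theta)$, with the bounded function $g(\theta)=f(\theta-iy)$. Thus $\hat\rho_t^y$ obeys the evolution equation of $\hat\rho_t$ with the replacements
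\begin{equation}
f\hat\rho f\to g\hat\rho^yg^*,\qquad\{f^2,\hat\rho\}\to g^2\hat\rho^y+\hat\rho^yg^{*2}.
\end{equation}
No domain problem arises: each term of the Dyson series has finite support in $n$, and the transformed series converges in trace norm.

Let $\mu_t(\theta)\ge0$ be the angular density of $\hat\rho_t^y$, summed over the escapement states. A jump operator with rate coefficient $c\le\Lambda$ adds to $\partial_t\mu_t$ the density of its initial escapement state times $c(|g|^2-\mathrm{Re}\,g^2)=2c(\mathrm{Im}\,g)^2$. For the rewinding, which ends the attempt, the factor is $-c\,\mathrm{Re}\,g^2\le c(\mathrm{Im}\,g)^2$. Each slot has at most one process out of each escapement state. Therefore
\begin{equation}
(\partial_t\pm\partial_\theta)\mu_t\le V\mu_t,\qquad V(\theta)=2\Lambda\sum_\varphi[\mathrm{Im}\,g(\theta-\varphi)]^2,
\end{equation}
where the sum runs over the centers of the $2K+2$ slots. Parseval's identity gives
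\begin{equation}
\int_0^{2\pi}V\,d\theta=2G\cdot2\pi\sum_{|n|\le q}|F_n|^2\sinh^2(ny)\le2G\sinh^2(qy)\le3G(qy)^2 .
\end{equation}
Up to the time $t_*$, a characteristic winds around the circle at most $m_*$ times. Initially $|n|\le q$, so $\Tr\hat\rho_0^y\le e^2$. Choosing $qy=\pm\sqrt{\Lambda/Gm_*}$, Gr\"onwall's inequality yields $\Tr\{e^{2y\hat n}\hat\rho_t\}\le e^{2+3\Lambda}$. Since $2|y|n_1\ge6\Lambda$, Markov's inequality gives
\begin{equation}
\Tr\{(1-\hat P)\hat\rho_t\}\le2e^{2-3\Lambda}\qquad(t\le t_*).
\end{equation}
For positive $\hat\rho$, one has $\|\hat\rho-\hat P\hat\rho\hat P\|_1\le2[\Tr\hat\rho\;\Tr\{(1-\hat P)\hat\rho\}]^{1/2}$. We insert this into Eq.~\eqref{eq:duhamel} and apply the Cauchy--Schwarz inequality to the integral over $x$. The distance between $A$ and $B$ is at most $\poly\,e^{-3\Lambda/2}$.

\emph{Step 3: Localized slots.} We replace $f$ by $F$ in the jump operators and in the initial state of model $B$. By Eqs.~\eqref{eq:duhamel} and \eqref{eq:fF}, this costs at most $\poly\,e^{-\Lambda}$.

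\emph{Step 4: The classical process.} The Hamiltonian now translates $\theta$ rigidly in each copy, and all other terms act on the pendulum by multiplication with functions of $\theta$. The angular densities thus obey closed equations. The record is \emph{exactly} that of the classical process with $\theta=\theta_0\pm t$, where both signs are equally likely and $\theta_0$ has the density $F^2$.

This process differs from the reference attempt only if one of three errors occurs. A backward-moving pendulum may miss the rewinding, or a forward-moving one may miss the release. Each has the probability $e^{-\Lambda}$. Or a passage may fail, with probability at most $2e^{-\Lambda}$ by Eq.~\eqref{eq:fail}, and there are at most $2m_*$ passages before $t_*$. Finally, the reference attempt outlasts $t_*$ with probability at most $(1-\eta)^{m_*}\le e^{-\Lambda}$.

Combining Steps 1--4, the complete attempt of the true model without the forward rate $r$ is within total variation distance $\poly\,e^{-\Lambda}$ of the reference attempt. In particular, its duration $T'$, which could be infinite, obeys $\Pr(T'>t_*)\le\poly\,e^{-\Lambda}$.

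\emph{Step 5: The rate $r$ and the moments.} Because $r$ multiplies the identity, restoring it ends the attempt at an independent exponential time of rate $r$, unless it has ended before. The total variation distance from the reference attempt is then at most $rt_*+\poly\,e^{-\Lambda}$, which is negligible. A maximal coupling proves the first claim of the Lemma.

For $t\ge t_*$ we have $\Pr(T>t)\le\Pr(T'>t_*)e^{-rt}$. Since $r^{-4}=e^\Lambda$,
\begin{equation}
\E T^4\le t_*^4+24r^{-4}\,\poly\,e^{-\Lambda}\le\poly .
\end{equation}
The jumps are dominated by a Poisson process of rate $\Gamma$. A Chernoff bound gives $\Pr(M>k)\le\Pr(T>k/2\Gamma)+e^{-k/6}$, and hence $\E M^4\le\poly$.

In the reference attempt, $m$ is geometric with mean $\poly$. Before conditioning, the number of jumps in a passage is dominated by a Poisson variable of mean $K\Lambda$. Conditioning on an event of probability above $1/2$ at most doubles its moments. Thus $\E Y^4\le\poly$ here as well. \hfill$\square$

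\section{Statistics of the ticks}\label{app:stats}

\emph{Cycles.} Couple true and reference attempts one by one. A reference cycle contains two attempts on average, so true and reference cycles also differ with negligible probability. In both models, an attempt is a false start with probability at most $0.6$, and a false start has $Y\le2$. Cycles therefore obey $\E Y^4\le\poly$. Since $|N|\le Y$ and $|S|\le(\Lambda+2)Y$, the Cauchy--Schwarz inequality shows that the means of $N$, $S$, $T$, and $T^2$ agree in the two models up to negligible terms.

A reference cycle has at most $\Lambda$ false starts, except with probability $2^{-\Lambda-1}$. Together they then last at most $2a\Lambda\le w/2$. Measured from the start of the final attempt, the $l$-th passage lies within $w/4+a/2$ of $(l-\frac12)\pi$, and the rewinding lies in $[2\pi m-2a,2\pi m]$. As $a\le w/8$, such a cycle is regular. Irregular true cycles thus have negligible probability, and Eq.~\eqref{eq:eps} follows from $\epsilon^4\le\E Y^4\Pr(\text{irregular})$.

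On average, a reference cycle contains two rewindings, one release, and $2/\eta$ passages. By Eq.~\eqref{eq:half}, each passage delivers the mean entropy $\delta/2+\negl$. The conditioning changes this only negligibly, because the entropy of a passage is bounded in modulus by $Ks_K$. This proves Eq.~\eqref{eq:means}. Finally, $\|m\|_2\le\sqrt2/\eta$ and $\|T-2\pi m\|_2\le w+\negl$ in the reference cycle. With $\eta\le1/6$, we get $\|T\|_2\le\frac32\E T$ in both models.

\emph{Proof of Eq.~\eqref{eq:var}.} We group cycles into blocks, at the ends of which the hand stands at its running maximum. Assign $X=0$ to a regular cycle and $X=M$ to an irregular one. A block starts with $Q=1$. Each cycle changes $Q$ by $X-1$, and the block ends when $Q=0$.

Let $D$ be the running maximum of the hand minus its position. If a block starts with $D=0$, then $D\le Q-1$ after each cycle for which $Q\ge1$. Indeed, an irregular cycle contains at most $M-1$ steps of the hand, so it raises $D$ by at most $X-1$. A regular cycle replaces $D$ by $\max(D-2m,0)$. The last cycle of a block is regular and starts with $Q=1$, hence with $D=0$. It therefore contains ticks and ends with $D=0$. By induction, the blocks, including their ticks, are independent and identically distributed.

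A block consists of its first cycle followed by $X$ independent copies of a block. It is thus a Galton--Watson tree with offspring number $X$, where $\|X\|_2\le\epsilon<1$. Let $U$ be the sum of $Y$ over the block. Minkowski's inequality, applied conditionally on $X$, bounds the $L^2$ norm of the contribution of generation $k$ by $\epsilon^k\|Y\|_2$. Blocks are therefore finite almost surely, and
\begin{equation}\label{eq:U}
\big\|U\,\mathbf 1_{\text{first cycle irregular}}\big\|_2\le\epsilon+\frac{\epsilon\,\|Y\|_2}{1-\epsilon}=\negl .
\end{equation}

Let $v$ be the time from the start of a block to its first tick, and $u$ the time from its last tick to its end. Define
\begin{equation}
\mathcal C=2\Big(v-\frac\pi2\Big)^2+2\Big(u-\frac\pi2\Big)^2+\sum_{\tau\text{ inside the block}}(\tau-\pi)^2 .
\end{equation}
A waiting time that straddles two blocks is the sum of one $u$ and one $v$. Hence the sum of $\mathcal C$ over blocks bounds the sum of $(\tau-\pi)^2$ over waiting times.

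If the first cycle is regular, it is the whole block and has $N\ge2$ ticks. Then $\mathcal C\le2w^2+8w^2+4w^2(N-1)\le7w^2N$. Otherwise, both the duration and the number of ticks are at most $U$, so that $\mathcal C\le2U^2+\pi^2U\le12U^2$. The long-run averages exist by the strong law of large numbers, since each waiting time depends on at most two consecutive blocks. The mean number of ticks per block is at least $\E[N\mathbf 1_{\rm regular}]\ge1$. With Eq.~\eqref{eq:U},
\begin{equation}
\langle(\tau-\pi)^2\rangle\le\frac{\E\,\mathcal C}{\E[N\mathbf 1_{\rm regular}]}\le7w^2+\negl\le8w^2 .
\end{equation}

\emph{Proof of Eq.~\eqref{eq:snr}.} In the steady state, the mean number of irregular cycles that overlap $[0,2\pi]$ is $\E[(T+2\pi)\mathbf 1_{\rm irregular}]/\E T=\negl$. Moreover, $|\Phi|$ is at most the number of jumps in this interval, whose fourth moment is at most $\poly$. Irregular cycles thus contribute negligibly to $\E(\Phi-1)^2$.

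Otherwise, at most three cycles overlap the interval, all of them regular. Compare the hand with a perfect staircase that steps at the times $(l-\frac12)\pi$ after the start of the first of these cycles. For the staircase, Eq.~\eqref{eq:phi} gives exactly $1$. By properties (a)--(c), the hand differs from it only within $3w$ of a step, and there by at most one. These times have the total measure $12w$ in $[0,2\pi]$, so $|\Phi-1|\le12w/\pi$. Hence $\mathrm{Var}\,\Phi\le15w^2$. By Eq.~\eqref{eq:tau}, $\E\Phi=\pi/\langle\tau\rangle\ge0.99$, and Eq.~\eqref{eq:snr} follows.

\section{Deriving the finite-time uncertainty relation}\label{app:tur}

We follow the Cram\'er--Rao strategy of Refs.~\cite{hasegawa,vanvu22}, where each jump operator is perturbed by a scalar factor. Here we perturb each matrix element separately, which keeps the steady state fixed and rescales all currents.

We may assume that $\hat\varrho$ has full rank. If $\hat\varrho\ket v=0$, then $\bra v\mathcal L\hat\varrho\ket v=0$ shows that the kernel of $\hat\varrho$ is invariant under all $\hat L_\alpha$ and $\hat L_\alpha^\dagger$. Next, $(\mathcal L\hat\varrho)\ket v=0$ shows that it is invariant under $\hat H$. We can therefore restrict all operators to the support of $\hat\varrho$.

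Let $\varrho_n>0$ be the eigenvalues of $\hat\varrho$. In its eigenbasis, set $u^+_{\alpha mn}=|(\hat L_\alpha)_{mn}|^2\varrho_n$ and $u^-_{\alpha mn}=e^{-s_\alpha}|(\hat L_\alpha)_{mn}|^2\varrho_m$. Stationarity implies $0=-\Tr\{(\mathcal L\hat\varrho)\ln\hat\varrho\}=\sum(u^+-u^-)\ln(\varrho_n/\varrho_m)$. Omitting vanishing matrix elements, we obtain
\begin{equation}\label{eq:sigma}
\dot\Sigma=\sum_{\alpha mn}(u^+_{\alpha mn}-u^-_{\alpha mn})\ln\frac{u^+_{\alpha mn}}{u^-_{\alpha mn}} .
\end{equation}

\emph{The perturbation.} Define
\begin{equation}
(\hat A_\alpha)_{mn}=\frac12\,\frac{\varrho_n-e^{-s_\alpha}\varrho_m}{\varrho_n+e^{-s_\alpha}\varrho_m}\,(\hat L_\alpha)_{mn},\qquad\hat A_{\bar\alpha}=-e^{-s_\alpha/2}\hat A_\alpha^\dagger .
\end{equation}
These operators satisfy
\begin{equation}\label{eq:syl}
\hat A_\alpha\hat\varrho+e^{-s_\alpha}\hat\varrho\hat A_\alpha=\tfrac12\big(\hat L_\alpha\hat\varrho-e^{-s_\alpha}\hat\varrho\hat L_\alpha\big),
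\end{equation}
whose right-hand side is an operator-valued current of the kind used in Ref.~\cite{carlen}. Let $k$ run over both forward and backward jumps. For real $\lambda$, we perturb
\begin{equation}
\hat L_k\to\hat L_k+\lambda\hat A_k,\qquad
\hat H\to\hat H+\lambda\big(\hat H-\langle\hat H\rangle\big)+\frac\lambda{2i}\sum_k\big(\hat L_k^\dagger\hat A_k-\hat A_k^\dagger\hat L_k\big).
\end{equation}
A prime denotes $\partial_\lambda$ at $\lambda=0$. The no-jump operator $\hat W=-i\hat H-\frac12\sum_k\hat L_k^\dagger\hat L_k$ has the derivative $\hat W'=-i(\hat H-\langle\hat H\rangle)-\sum_k\hat L_k^\dagger\hat A_k$. Using Eq.~\eqref{eq:syl},
\begin{equation}
\mathcal L'\hat\varrho=-i[\hat H,\hat\varrho]+\sum_k\big([\hat A_k\hat\varrho,\hat L_k^\dagger]+{\rm h.c.}\big)
=-i[\hat H,\hat\varrho]+\frac12\sum_\alpha\big([\hat L_\alpha\hat\varrho-e^{-s_\alpha}\hat\varrho\hat L_\alpha,\hat L_\alpha^\dagger]+{\rm h.c.}\big)=\mathcal L\hat\varrho=0 .
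\end{equation}
The state thus remains $\hat\varrho$ to first order. The same identity gives $j_\alpha'=2\,\mathrm{Re}\,\Tr\{(\hat A_\alpha\hat\varrho+e^{-s_\alpha}\hat\varrho\hat A_\alpha)\hat L_\alpha^\dagger\}=j_\alpha$. Hence $(\E\Phi)'=\E\Phi$.

\emph{Bounding the response.} For a record $x=(t_1,k_1,\dots,t_l,k_l)$, define
\begin{equation}
\Psi_\lambda(x)=e^{\hat W(t-t_l)}\hat L_{k_l}\cdots\hat L_{k_1}e^{\hat Wt_1}\hat\varrho^{1/2},
\end{equation}
with the perturbed operators. The squared Hilbert--Schmidt norm of $\Psi_\lambda(x)$ is the probability density of $x$. Thus $\Psi_\lambda$ is a unit vector in the corresponding $L^2$ space, and
\begin{equation}\label{eq:cr}
|\E\Phi|=|(\E\Phi)'|=2\big|\mathrm{Re}\big\langle(\Phi-\E\Phi)\Psi_0,\Psi'\big\rangle\big|\le2\sqrt{\mathrm{Var}\,\Phi}\;\|\Psi'\| .
\end{equation}
By linearity, $\Psi'=\Psi'_H+\Psi'_A$, where the first part stems from $\hat H-\langle\hat H\rangle$ and the second from the terms containing $\hat A_k$.

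The vector $\Psi'_H$ is an integral over the time at which $-i(\hat H-\langle\hat H\rangle)$ is inserted. The average state at that time is $\hat\varrho$, and the later evolution is an isometry. Hence $\|\Psi'_H\|\le t\,\Delta H$.

For $\Psi_A'$, keep only the terms containing $\hat A_k$ in the perturbation. Summing over records gives~\cite{gammelmark}
\begin{equation}
\langle\Psi_\mu,\Psi_\lambda\rangle=\Tr\{e^{t\mathcal L_{\lambda\mu}}\hat\varrho\},\qquad
\mathcal L_{\lambda\mu}\hat X=\hat W_\lambda\hat X+\hat X\hat W_\mu^\dagger+\sum_k\hat L_{k,\lambda}\hat X\hat L_{k,\mu}^\dagger .
\end{equation}
At $\lambda=\mu=0$, the derivative $\partial_\lambda\mathcal L_{\lambda\mu}\hat X=\sum_k[\hat A_k\hat X,\hat L_k^\dagger]$ is traceless for every $\hat X$, and so is the derivative in $\mu$. In the Dyson expansion of $\partial_\lambda\partial_\mu\langle\Psi_\mu,\Psi_\lambda\rangle$, the terms with two separate insertions therefore vanish. What remains is
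\begin{equation}
4\|\Psi_A'\|^2=4t\sum_k\Tr\{\hat A_k\hat\varrho\hat A_k^\dagger\}=t\sum_{\alpha mn}\frac{(u^+_{\alpha mn}-u^-_{\alpha mn})^2}{u^+_{\alpha mn}+u^-_{\alpha mn}}\le\frac{\dot\Sigma\,t}2 .
\end{equation}
The last step uses $(x-y)^2/(x+y)\le\frac12(x-y)\ln(x/y)$ and Eq.~\eqref{eq:sigma}. Inserting $\|\Psi'\|\le\|\Psi_H'\|+\|\Psi_A'\|$ into Eq.~\eqref{eq:cr} proves Theorem~2. \hfill$\square$

\end{document}
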